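# A short proof of the limit law for Euler tours of random directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Creed and Cryan on the asymptotic distribution of the number of Euler tours of a random $d$-in/$d$-out graph. A random configuration is a random permutation, and weighting it by its number of tours amounts to conditioning the permutation to be cyclic. Comparing the two models gives the exact second moment in one line, without enumerating trees or forests. It also gives the effect of short cycles, and the limit law follows on expanding a square. The same argument recovers Creed and Cryan's moment estimates and algorithmic results, and extends the limit law to irregular bounded degree sequences.

## 1 Introduction

### 1.1 Background

An *Euler tour* of a directed multigraph $G$ is a cyclic ordering of its arcs in which each arc starts at the vertex where the previous one ends. Parallel arcs are regarded as distinct, and $ET(G)$ is the set of tours. We call $G$ *simple* if it has no loops and no two arcs with the same source and the same target.

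Given positive integers $\mathbf d=(d_1,\dots,d_n)$ with sum $m$, let $\mathcal G_n^{\mathbf d}$ be the set of simple directed graphs on $[n]$ in which each vertex $v$ has in-degree and out-degree $d_v$. Let $\mathcal T_n$ be the number of Euler tours of a uniformly random member of this set. The main theorem of Creed and Cryan [6], [7, Theorem 5] concerns the *$d$-in/$d$-out* case, where every $d_v$ equals a fixed $d\ge2$. It states that

$$
\frac{\mathcal T_n}{\mathbb E[\mathcal T_n]}\ \longrightarrow\ \prod_{i=2}^{\infty}\Bigl(1-\frac1{d^i}\Bigr)^{Z_i}e^{1/i}
\tag{1}
$$

in distribution, where the $Z_i$ are independent Poisson variables with means $d^i/i$. As in the proofs of [7], we do not require the graphs to be connected. Section 4 shows that requiring this would not affect (1).

Most of the proof in [7] is spent on the second moment. Pairs of arborescences are enumerated according to their common forest, and the enumeration is repeated in several cases to allow for double arcs. The limit law is then deduced from Janson's form [9] of the small subgraph conditioning method of Robinson and Wormald [15]. We know of no other proof of (1). In a different model, the sum of $d$ random permutation matrices, Coste, Lambert and Zhu [5] found the limit of the characteristic polynomial using random analytic functions. Their result bears on tours in that model through the matrix-tree theorem.

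Like Creed and Cryan, we use the BEST theorem. An *arborescence* rooted at $r$ is a spanning tree whose arcs all point towards $r$, and $ARBS(G,r)$ is the set of these.

**Theorem 1** (BEST theorem [16, 17]). *If each vertex $v$ of a directed multigraph $G$ has in-degree and out-degree $d_v\ge1$, then for every vertex $r$,*

$$
|ET(G)|=|ARBS(G,r)|\prod_v(d_v-1)!\,.
$$

Both sides vanish when $G$ is disconnected. The only other results we quote are textbook probability: the method of moments for Poisson limits, and the convergence of non-negative martingales and of random series.

### 1.2 Naïve algorithms

A *transition system* matches the incoming arcs with the outgoing arcs at every vertex. There are $\prod_v d_v!$ transition systems, and each splits the arcs into closed trails. The Euler tours correspond to the systems that give a single trail.

One can therefore sample a uniform tour by drawing random transition systems until a tour appears, and estimate $|ET(G)|$ from the frequency of success. These algorithms were studied for complete graphs in [13] and for random $d$-in/$d$-out graphs in [7]. We return to them in Section 4.

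### 1.3 Our proof

We use the configuration model [3], with one set of points serving for both ends of the arcs. Partition $[m]$ into *cells* $B_1,\dots,B_n$ with $|B_v|=d_v$. A *configuration* is a permutation $F$ of $[m]$, viewed as the set of pairs $(x,F(x))$. Its *projection* $\sigma(F)$ has one arc from $u$ to $v$ for each pair of $F$ in $B_u\times B_v$. We compare two distributions:

- under $\mathbb P$, the configuration $F$ is uniform among all $m!$ permutations;
- under $\mathbb P^*$, it is uniform among the $(m-1)!$ *cyclic* permutations, those with a single orbit.

Let $S$ be the event that $\sigma(F)$ is simple. Each graph in $\mathcal G_n^{\mathbf d}$ is the projection of $\prod_v(d_v!)^2$ configurations, so $\sigma(F)$ is uniform on $\mathcal G_n^{\mathbf d}$ under $\mathbb P[\,\cdot\mid S]$.

In Section 2 we show that passing from $\mathbb P$ to $\mathbb P^*$ weights each graph by its number of tours. It also multiplies the probability of every possible arborescence by the same factor, $m/(m-n+1)$. That factor is therefore the normalised second moment. In Section 3 we make the same comparison for short cycles and approximate the number of tours in mean square by a product over these cycles. Such an approximation survives conditioning on $S$, so simple graphs need no new enumeration.

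Several ingredients have precedents. For $d=2$, the graph under $\mathbb P^*$ is that of a random word containing each letter twice, as in Arratia et al. [1]. The exact second moment is equivalent to a known count of pairs of cyclic permutations whose product preserves the cells; see Chen [4, Theorem 1.4] and the related formula of Féray and Vassilieva [8]. The closest argument to ours is Mui's bijective proof of that count [14, Section 3], which follows the use of the BEST theorem by Lass [12] and Bernardi [2]. Mui already represents one tour of a pair by a transition system and the other by its last-exit arborescence. By taking a ratio of probabilities we avoid having to count or encode the arborescences.

The idea that short cycles account for the variance is due to Robinson and Wormald [15] and Janson [9], and studying these cycles in a weighted model is standard (see, for example, [11]). Lemma 3 carries out that idea directly, so Janson's theorem is not needed.

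## 2 Expectation and variance of Euler tours

In this section the degrees are arbitrary. A *partial configuration* is a subset of a configuration. We call it *open* if it contains no closed chain of pairs $(x_1,x_2),(x_2,x_3),\dots,(x_r,x_1)$ with $r\ge1$.

**Fact 1.** *Let $J$ be a partial configuration with $k<m$ pairs. Then $\mathbb P[J\subseteq F]=(m-k)!/m!$, and*

$$
\mathbb P^*[J\subseteq F]=
\begin{cases}
\dfrac{m}{m-k}\,\mathbb P[J\subseteq F]&\text{if $J$ is open,}\\[2mm]
0&\text{otherwise.}
\end{cases}
$$

*Proof.* There are $(m-k)!$ permutations containing $J$. A closed chain would be an orbit of size less than $m$, which a cyclic permutation does not have. An open $J$ splits $[m]$ into $m-k$ directed paths, counting isolated points. The cyclic permutations containing it correspond to the $(m-k-1)!$ cyclic orderings of these paths. $\square$

We normalise the number of tours by setting

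$$
Y=\frac{m\,|ET(\sigma(F))|}{\prod_v d_v!}.
$$

**Lemma 1.** *If $g(F)$ depends only on the multigraph $\sigma(F)$, then $\mathbb E[Yg]=\mathbb E^*[g]$.*

*Proof.* Let $H$ be the group of permutations of $[m]$ that preserve every cell, so $|H|=\prod_v d_v!$. Transition systems of $\sigma(F)$ correspond to elements $h\in H$: the arc ending at the point $y$ is followed by the arc starting at $h(y)$. The arc starting at $x$ is then followed by the arc starting at $h(F(x))$. Hence $|ET(\sigma(F))|$ is the number of $h\in H$ for which $hF$ is cyclic. Since $\sigma(hF)=\sigma(F)$,

$$
\mathbb E[Yg]=\frac{m}{|H|\,m!}\sum_{h\in H}\ \sum_{F:\ hF\text{ cyclic}}g(hF)
=\frac1{(m-1)!}\sum_{C\text{ cyclic}}g(C).\qquad\square
$$

By the BEST theorem, the next statement is equivalent to [7, Theorem 2].

**Theorem 2.** *For every degree sequence, $\mathbb E[Y]=1$ and $\mathbb E[Y^2]=\dfrac{m}{m-n+1}$.*

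*Proof.* The first claim is Lemma 1 with $g=1$. By Theorem 1,

$$
Y=\frac{m}{\prod_v d_v}\sum_A\mathbf 1[A\subseteq F],
\tag{2}
$$

where $A$ runs over the partial configurations that project to an arborescence rooted at vertex $1$. Each $A$ has $n-1$ pairs, and is open because an arborescence has no closed directed walk. Lemma 1 with $g=Y$, followed by Fact 1 for each term of (2), gives

$$
\mathbb E[Y^2]=\mathbb E^*[Y]=\frac m{m-n+1}\,\mathbb E[Y].\qquad\square
$$

## 3 Asymptotic distribution of Euler tours

Unequal degrees cost only one extra index, so we allow them. Assume that $d_v\le d$ for a fixed $d$ and that, as $n\to\infty$,

$$
\frac{|\{v:d_v=a\}|}{m}\to p_a\qquad(1\le a\le d).
\tag{3}
$$

Then $\sum_a ap_a=1$, and $n/m$ tends to $\rho:=\sum_a p_a$.

The *weight* of a directed cycle is the product of the degrees $d_v$ of its vertices. Let $X_{iq}$ count the directed cycles of length $i$ and weight $q$ in $\sigma(F)$, where loops have length $1$. Let $D$ count the *double arcs*, that is, the unordered pairs of parallel arcs that are not loops. Put

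$$
\lambda_{iq}=\frac{q^2}{i}\sum_{a_1\cdots a_i=q}p_{a_1}\cdots p_{a_i},
\qquad
\beta=\frac12\Bigl(\sum_a a(a-1)p_a\Bigr)^2 .
$$

Expanding $(\sum_a ap_a)^i$ and $(\sum_a p_a)^i$ shows that

$$
\sum_q\frac{\lambda_{iq}}q=\frac1i,
\qquad
\sum_q\frac{\lambda_{iq}}{q^2}=\frac{\rho^i}{i}.
\tag{4}
$$

In the $d$-in/$d$-out case $\rho=1/d$, and every sum or product over $q$ reduces to the single term $q=d^i$, with $\lambda_{iq}=d^i/i$.

**Lemma 2.** *Fix $K\ge1$. Under $\mathbb P$, the variables $X_{iq}$ (for $i\le K$, $q\le d^i$) and $D$ converge jointly in distribution to independent Poisson variables with means $\lambda_{iq}$ and $\beta$. Under $\mathbb P^*$ the same holds with means $\lambda_{iq}(1-1/q)$ and $\beta$. In both cases the expectations converge too.*

*Proof.* By the method of moments [10, Chapter 6], it suffices to show that every joint factorial moment tends to the corresponding product of powers of the stated means.

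A *piece* is a partial configuration that projects to a directed cycle of length at most $K$ or to a double arc. A piece over a given cycle of weight $q$ is specified by an entry point and an exit point in each cell on the cycle, so there are $q^2$ of them. It fails to be open exactly when the two points coincide in every cell, which happens for $q$ of them. Thus there are $(\lambda_{iq}+o(1))m^i$ cycle pieces of length $i$ and weight $q$, and a fraction $1-1/q$ of these are open. There are $d_u(d_u-1)d_v(d_v-1)/2$ double-arc pieces from $u$ to $v$, hence $(\beta+o(1))m^2$ in total, and all are open.

A joint factorial moment is the expected number of lists of distinct pieces, of prescribed kinds, contained in $F$. Let $k$ be the sum of the sizes of the pieces in such a list.

Consider first the lists of vertex-disjoint pieces. By Fact 1, each has probability $(1+o(1))m^{-k}$ under $\mathbb P$. Under $\mathbb P^*$ the same estimate holds if all its pieces are open, and otherwise the probability is zero. Requiring disjointness excludes only $O(m^{k-1})$ lists. The disjoint lists therefore contribute the required product, up to $o(1)$.

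Now suppose that two distinct pieces of a list share a vertex. With directions ignored, every piece projects to a connected $2$-regular multigraph. The union of the pieces then has minimum degree at least $2$ and is not $2$-regular, so if it has $r$ vertices it has at least $r+1$ arcs. For each $r<k$ there are $O(m^r)$ such lists, and by Fact 1 each has probability $O(m^{-r-1})$ in either model. Their total contribution is $O(1/m)$. $\square$

The event $S$ says that $D$ and all the $X_{1q}$ vanish. By Lemma 2 and (4),

$$
\mathbb P[S]\to s:=\exp\Bigl(-\beta-\sum_q\lambda_{1q}\Bigr)>0,
\qquad
\mathbb P^*[S]\to e\,s .
$$

Lemma 1 now gives

$$
\mathbb E[Y\mid S]=\frac{\mathbb P^*[S]}{\mathbb P[S]}\to e.
\tag{5}
$$

We approximate $Y$ by the following function of the short cycles, in which $0^0=1$:

$$
W_K=\prod_{i=1}^K\Bigl[e^{1/i}\prod_q\Bigl(1-\frac1q\Bigr)^{X_{iq}}\Bigr].
$$

**Lemma 3.** *If $\rho<1$, then for each fixed $K$,*

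$$
\mathbb E[(Y-W_K)^2]\to\varepsilon_K:=\frac1{1-\rho}-\exp\Bigl(\sum_{i=1}^K\frac{\rho^i}i\Bigr).
$$

*Moreover, $\varepsilon_K\to0$ as $K\to\infty$.*

*Proof.* By Lemma 1,

$$
\mathbb E[(Y-W_K)^2]=\mathbb E[Y^2]-2\,\mathbb E^*[W_K]+\mathbb E[W_K^2].
$$

The first term tends to $1/(1-\rho)$ by Theorem 2. Since $W_K$ is a fixed bounded function of the counts in Lemma 2, the other two terms can be evaluated in the Poisson limit. A Poisson variable $Z$ with mean $\lambda$ has $\mathbb E[t^Z]=e^{\lambda(t-1)}$. Using (4), we get

$$
\begin{aligned}
\log\mathbb E^*[W_K]&\to\sum_{i=1}^K\Bigl[\frac1i-\sum_q\lambda_{iq}\Bigl(1-\frac1q\Bigr)\frac1q\Bigr]=\sum_{i=1}^K\frac{\rho^i}i,\\
\log\mathbb E[W_K^2]&\to\sum_{i=1}^K\Bigl[\frac2i-\sum_q\lambda_{iq}\Bigl(\frac2q-\frac1{q^2}\Bigr)\Bigr]=\sum_{i=1}^K\frac{\rho^i}i.
\end{aligned}
\tag{6}
$$

This proves the first claim. The second follows from $\sum_{i\ge1}\rho^i/i=-\log(1-\rho)$. $\square$

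We can now prove the main theorem.

**Theorem 3.** *Suppose that the degrees are bounded and satisfy (3) with $\rho<1$. Let the $Z_{iq}$ be independent Poisson variables with means $\lambda_{iq}$. Then*

$$
\frac{\mathcal T_n}{\mathbb E[\mathcal T_n]}\ \longrightarrow\ U:=\prod_{i=2}^\infty\Bigl[e^{1/i}\prod_q\Bigl(1-\frac1q\Bigr)^{Z_{iq}}\Bigr]
$$

*in distribution, and the product converges almost surely. In particular, (1) holds for every fixed $d\ge2$.*

*Proof.* Let $U_K$ be the product over $2\le i\le K$. Its bracketed factors are independent and non-negative, and they have mean $1$ by (4). So $(U_K)$ is a non-negative martingale, and it converges almost surely to a finite limit $U$.

On $S$, the factor $i=1$ of $W_K$ equals $e$. The event $S$ involves only $D$ and the $X_{1q}$, and its probability tends to $s>0$. By Lemma 2, the law of $W_K/e$ given $S$ therefore converges to that of $U_K$. By Lemma 3,

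$$
\limsup_{n\to\infty}\mathbb E[(Y-W_K)^2\mid S]\le\varepsilon_K/s.
\tag{7}
$$

Hence, for every bounded $1$-Lipschitz function $f$,

$$
\limsup_{n\to\infty}\bigl|\mathbb E[f(Y/e)\mid S]-\mathbb E[f(U_K)]\bigr|\le\sqrt{\varepsilon_K/s}.
$$

Letting $K\to\infty$ shows that the law of $Y/e$ given $S$ converges to that of $U$. Finally, $\mathcal T_n/\mathbb E[\mathcal T_n]$ has the law of $Y/\mathbb E[Y\mid S]$ given $S$, and $\mathbb E[Y\mid S]\to e$ by (5). $\square$

This completes the proof of (1). We did not need the second moment for simple graphs, but we can now deduce it throughout the range covered by [7, Theorem 3 and Corollary 1].

**Corollary 1.** *If the degrees are bounded and $m-n\to\infty$, then*

$$
\mathbb E[\mathcal T_n]\sim\frac em\prod_v d_v!\,,
\qquad
\mathbb E[\mathcal T_n^2]\sim e^{-n/m}\frac m{m-n}\,\mathbb E[\mathcal T_n]^2 .
$$

*Proof.* Every subsequence has a further subsequence satisfying (3), so we may assume (3). The first estimate is (5), which holds for all $\rho\le1$. The second is then equivalent to

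$$
\mathbb E[Y^2\mid S]\sim e^{2-\rho}\frac m{m-n}.
\tag{8}
$$

Suppose that $\rho<1$. The second calculation in (6), with the factor $i=1$ of $W_K$ replaced by $e$, gives

$$
\mathbb E[W_K^2\mid S]\to\exp\Bigl(2+\sum_{i=2}^K\frac{\rho^i}i\Bigr).
$$

As $K\to\infty$ this tends to $e^{2-\rho}/(1-\rho)$. So (8) follows from (7) and the triangle inequality in $L^2$.

Suppose instead that $\rho=1$. Then $p_1=1$ and the other $p_a$ vanish, so $s=1/e$. Let $N$ be the total number of loops and double arcs. Lemma 2 gives $\mathbb E^*[N]\to0$. By (2), $YN$ is a non-negative combination of indicators $\mathbf 1[J\subseteq F]$ with $|J|\le n+1$. Lemma 1 and Fact 1 therefore give

$$
\mathbb E[Y^2N]=\mathbb E^*[YN]\le\frac m{m-n-1}\,\mathbb E[YN]=\frac m{m-n-1}\,\mathbb E^*[N]=o\Bigl(\frac m{m-n}\Bigr).
$$

Since $N\ge1$ outside $S$, Theorem 2 yields $\mathbb E[Y^2\mathbf 1_S]\sim m/(m-n)$. Dividing by $\mathbb P[S]\to1/e$ gives (8). $\square$

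## 4 Generating and counting Euler tours

On a $d$-in/$d$-out graph $G$, one trial of the sampler in Section 1.2 succeeds with probability $\theta(G)=|ET(G)|/(d!)^n$. The next statement, with $\omega(n)=n$, contains [7, Theorem 6].

**Theorem 4.** *Fix $d\ge2$, let $\omega(n)\to\infty$, and let $G$ be a uniformly random simple $d$-in/$d$-out graph on $[n]$. With probability tending to $1$,*

$$
\frac1{n\,\omega(n)}\le\theta(G)\le\frac{\omega(n)}n .
$$

*Proof.* By Theorem 3 and (5), $n\theta(G)$ converges in distribution to $eU/d$. It is thus enough to show that $0<U<\infty$ almost surely. The logarithm of the $i$th factor in (1) is $Z_i\log(1-d^{-i})+1/i$. These variables are independent, and their means and variances are $O(d^{-i})$. Their sum therefore converges almost surely to a finite limit. $\square$

For a graph satisfying these bounds, the sampler returns a uniform Euler tour after at most $n\omega(n)$ trials in expectation. By Chebyshev's inequality, $\lceil n\omega(n)/(\eta^2\delta)\rceil$ trials estimate $\theta(G)$, and hence $|ET(G)|$, with relative error at most $\eta$ and failure probability at most $\delta$. Taking $\omega(n)=\log n$, both algorithms run in expected polynomial time on almost every $d$-in/$d$-out graph.

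We close with two remarks on the form of (1). First, Theorem 4 shows that $G$ is connected with probability $1-o(1)$. Disconnected graphs have no tours, so conditioning on connectivity changes $\mathbb E[\mathcal T_n]$ by a factor $1+o(1)$ and preserves (1).

Second, given all the $Z_j$ with $j\ne i$, the limit $U$ is almost surely an injective function of $Z_i$. Hence $\mathbb P[U=x]\le\max_k\mathbb P[Z_i=k]$, and this bound tends to $0$ as $i\to\infty$. So $U$ has no atoms, and the distribution functions in (1) converge at every point.
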